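\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\renewcommand\S{\mathbb{S}}
\renewcommand\H{\mathbb{H}}
\newcommand\dHe{\dot{H}^1_{e}}
\newcommand\en{\mathbf{e}}
\newcommand\calE{\mathcal{E}}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant Schr\"odinger maps into $\H^2$]
{Equivariant Schr\"odinger maps into $\H^2$ without concentration compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru, Ionescu, Kenig and Tataru on
global well-posedness and scattering for finite energy equivariant Schr\"odinger
maps from $\R^{2+1}$ to $\H^2$. The scattering norm is bounded directly, by an
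explicit function of the energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\H^2=\{y\in\R^3: y_1^2+y_2^2-y_3^2=-1,\ y_3>0\}$, with the metric
$|\cdot|_{\H}$ induced by the Minkowski form. Schr\"odinger maps from $\R^{2+1}$
to $\H^2$ are the solutions of
\begin{equation}\label{SM}
 u_t=u\times\Delta u,\qquad u(0)=u_0 .
\end{equation}
Here $\times$ is the usual cross product followed by a change of sign in the
third component, so that $u\times{}$ rotates $T_u\H^2$ by a right angle. The energy
\[
 E(u)=\frac12\int_{\R^2}|\nabla u|_{\H}^2\,dx
\]
is preserved both by the flow and by the scaling symmetry
$u(t,x)\to u(\lambda^2t,\lambda x)$, which makes the problem
\emph{energy critical}. Sobolev norms of $u$ are those of an $\R^3$-valued
function.

The local theory goes back to \cite{SSB} and \cite{Mc}. We use it in the form
quoted in \cite[Theorem 1.1]{BIKT}, together with its time reversal.

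\begin{theo}[McGahagan]\label{local}
For every $u_0:\R^2\to\H^2$ in $\dot H^1\cap\dot H^3$ there is $T>0$ for which
\eqref{SM} has a solution in $L^\infty([-T,T];\dot H^1\cap\dot H^3)$. Solutions
are unique in this class.
\end{theo}

For the target $\S^2$, global regularity at small energy was proved in
\cite{BIKT0}. At large energy the harmonic maps intervene, and blow-up can occur
just above the energy $4\pi$ of the first one \cite{MRR}. The recent preprints
\cite{CH,Wei} construct non-symmetric solutions below $4\pi$ which do not scatter.
The target $\H^2$ admits no nonconstant harmonic maps of finite energy, and it
is conjectured in \cite{BIKT} that all finite energy solutions of \eqref{SM} are
global and scatter.

This article is about \emph{$m$-equivariant} maps, that is, maps which in polar
coordinates have the form
\[
 u_1+iu_2=e^{im\theta}q(r),\qquad u_3=\sqrt{1+|q(r)|^2},
\]
with $m$ an integer. For the target $\S^2$, the case $m=0$ was treated by
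Gustafson and Koo \cite{GK}, and the case $m=1$, $E<4\pi$ by Bejenaru, Ionescu,
Kenig and Tataru \cite{BIKT1}. The latter authors then proved the following
result \cite[Theorem 1.3]{BIKT}. In it $H_k=\partial_r^2+r^{-1}\partial_r-k^2r^{-2}$,
and $\psi^\pm$ are the complex coordinates of
$\partial_ru\pm r^{-1}u\times\partial_\theta u$ in the Coulomb frame; they are
written out in \eqref{fields}.

\begin{theo}\label{MT}
Let $m\neq0$.

i) For every $m$-equivariant $u_0\in\dot H^1\cap\dot H^3$, the problem \eqref{SM}
has a unique global solution $u\in L^\infty(\R;\dot H^1\cap\dot H^3)$. It
scatters, in the sense that $e^{-itH_{m\pm1}}\psi^\pm(t)$ converge in
$L^2(r\,dr)$ as $t\to+\infty$ and as $t\to-\infty$.

ii) Any two such solutions with energies at most $E$ satisfy
\begin{equation}\label{lip}
 \sup_t\|u(t)-\tilde u(t)\|_{\dot H^1}\le C(m,E)\,\|u_0-\tilde u_0\|_{\dot H^1}.
\end{equation}
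Every $m$-equivariant $u_0\in\dot H^1$ gives rise to a global solution
$u\in (C\cap L^\infty)(\R;\dot H^1)$, the unique limit of solutions from part i).
These solutions also scatter and satisfy \eqref{lip}.
\end{theo}

Our purpose is to give a simpler proof of this theorem. We derive it from an
a priori estimate.

\begin{theo}\label{AP}
Let $m\ne0$, let $I_0$ be a compact interval, and let
$u\in L^\infty(I_0;\dot H^1\cap\dot H^3)$ be an $m$-equivariant solution with
energy at most $E$. Then, with $C=C(m)$,
\[
 \|\nabla u\|_{L^4(I_0\times\R^2)}\le\exp\exp\big(C(1+E)^C\big).
\]
\end{theo}

The proof in \cite{BIKT} follows the method of Kenig and Merle \cite{KM}, and
gives no explicit bound. It builds a minimal blow-up solution of the system for
$\psi^\pm$, along the lines of \cite{BIKT1}. This calls for a profile
decomposition, an $L^2$ Cauchy and stability theory, the propagation of a
compatibility condition, and the reconstruction of a map from a single field.
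None of these is needed here, because we estimate one given solution. Besides
Theorem \ref{local}, we quote only the Strichartz estimates for the free equation
and textbook inequalities.

The plan of the proof is the one used by Bourgain \cite{Bo} and simplified by
Tao \cite{Tao} for the radial energy critical NLS in dimensions $n\ge3$. We cut
time into intervals carrying a fixed small $L^4$ norm. For all but boundedly many
of these intervals $J$, some energy stays in the region $r\les|J|^{1/2}$
(Section \ref{secconc}). A virial estimate limits the number of such intervals
(Section \ref{secmom}). The first step needs a pointwise bound for the Duhamel
integral over distant times. The dispersive estimate alone does not give one:
$|t|^{-1}$ is not integrable, and the energy does not control the nonlinearity in
$L^1$. Our main observation is that away from the origin $\psi^+$ obeys a
Strichartz estimate depending only on the energy, whatever happens near the origin
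(Proposition \ref{ext}). The region near the origin is harmless because $\psi^+$
has angular momentum $m+1\ge2$ when $m\ge1$.

Several other ingredients are borrowed. The gauge is due to Chang, Shatah and
Uhlenbeck \cite{CSU}, and we write it in a conformal coordinate as in \cite{NSU}.
The system for $\psi^\pm$, the virial identities and their positivity are from
\cite{BIKT1,BIKT}, and such identities go back to \cite{GS}; we derive them again
below. Propagating incoming waves from the past and outgoing waves from the
future, and the weighted $L^4_tL^\infty_r$ norm, are ideas from \cite{KTV,KVZ}.
The local mass estimate is used as in \cite{Bo,Gr,Tao}. Finally, we obtain the
$\dot H^3$ bound by estimating $u_t$, in the spirit of Kato \cite{Ka}. This
replaces the higher order Strichartz and Hankel transform estimates of \cite{BIKT}.

\subsection{Notation}
The reflection $\theta\to-\theta$ changes the sign of $m$ and exchanges $\psi^+$
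with $\psi^-$, so we assume $m\ge1$. We fix $E$ and consider $m$-equivariant maps
with energy at most $E$. We write $X\les Y$, or $X=O(Y)$, when
$|X|\le C(1+E)^CY$ with $C=C(m)$.

Lebesgue norms of functions of $r$ refer to the measure $r\,dr$, unless $dr$ is
indicated. Minkowski's inequality, after the substitution $s=\lambda r$, gives
the Hardy inequalities
\begin{equation}\label{hardy}
 \Big\|\int_r^\infty y(s)\frac{ds}s\Big\|_{L^p}\le\frac p2\|y\|_{L^p}
 \quad(1\le p<\infty),\qquad
 \Big\|\frac1{r^2}\int_0^ry(s)\,s\,ds\Big\|_{L^2}\le\|y\|_{L^2}.
\end{equation}
We set $\|y\|_{\dHe}^2=\|\partial_ry\|_{L^2}^2+\|y/r\|_{L^2}^2$, which is
comparable to $\|e^{im\theta}y\|^2_{\dot H^1}$. In the variable $\log r$ the space
$\dHe$ is $H^1(\R)$. Hence it embeds in $L^\infty$ and contains
$C_c^\infty(0,\infty)$ as a dense subspace.

\subsection{Consequences of finite energy}\label{secen}
We work in the Poincar\'e disc. Put
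\[
 \Omega=1+u_3,\qquad z=\frac q\Omega,\qquad Z=e^{im\theta}z .
\]
Then $\Omega=2/(1-|z|^2)$, $u_3=1+\Omega|z|^2$, the metric is $\Omega^2|dZ|^2$, and
\[
 E(u)=\pi\int_0^\infty\Omega^2\Big(|z_r|^2+\frac{m^2}{r^2}|z|^2\Big)r\,dr .
\]
Since $\partial_ru_3=\Omega^2\Re(\bar zz_r)$, the total variation of $u_3$ is at
most $E/(2\pi m)$. Its limits at $0$ and $\infty$ equal $1$, because $q/r\in L^2$.
Thus
\begin{equation}\label{bdd}
 1\le u_3\le1+\frac E{2\pi m},\qquad \|q/r\|_{L^2}+\|z\|_{\dHe}\les1 .
\end{equation}
In particular, Euclidean and hyperbolic lengths of tangent vectors along $u$ are
comparable. Now $u$ is a smooth function of $Z$, and $Z$ is a smooth function of
$u_1+iu_2$. The chain rule and the embedding $\dHe\subset L^\infty$ therefore give
\begin{equation}\label{uz}
 \|u-\tilde u\|_{\dot H^1}\approx\|z-\tilde z\|_{\dHe}.
\end{equation}

By uniqueness, the solution with equivariant data is equivariant. We call an
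equivariant solution \emph{classical} if it is bounded in $\dot H^1\cap\dot H^3$ on
compact time intervals. On such an interval
$\nabla u\in L^\infty_tH^2\subset L^\infty_{t,x}$ and, by \eqref{SM} and
\eqref{bdd}, $u_t\in L^\infty_tH^1$. The same holds for $Z$. This regularity is
enough for the conservation of energy and for all the computations below.

\section{The equation in the Coulomb gauge}\label{secgauge}

In this section we write down the gauge explicitly, derive the equations for
$\psi^\pm$, and collect the fixed time estimates.

\subsection{The gauge}
With $\partial_0=\partial_t$ and $\partial_1=\partial_r$, define
\[
 M_j=\Omega\,\Im(\bar z\,\partial_jz),\qquad \gamma(r)=-\int_r^\infty M_1(s)\,ds .
\]
The integral converges absolutely by \eqref{bdd}. The differentiated fields are
\begin{equation}\label{fields}
 f=e^{i\gamma}\Omega z_r,\qquad g=e^{i\gamma}\Omega\frac{mz}r,\qquad
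 h=e^{i\gamma}\Omega z_t,\qquad \psi^\pm=f\mp g .
\end{equation}
We also set $\en=|f|^2+|g|^2$ and $w=|f|^2-|g|^2$, so that
$E(u)=\pi\|\en\|_{L^1}$. From $\partial_j\Omega=\Omega^2\Re(\bar z\partial_jz)$ we get
\begin{equation}\label{fg}
 \partial_ru_3+i\Omega M_1=\frac rm f\bar g,\qquad
 \partial_tu_3+i\Omega M_0=\frac rm h\bar g,
\end{equation}
and, for any function $y$,
\begin{equation}\label{cov}
 (\partial_j+iM_j)(\Omega y)=\Omega\,(\partial_jy+\Omega\bar z\,\partial_jz\,y).
\end{equation}
The last bracket is the covariant derivative of $y$. Thus $f$, $ig$, $h$ are the
coordinates of $\partial_ru$, $r^{-1}\partial_\theta u$, $\partial_tu$ in the
equivariant orthonormal frame which is parallel along rays and, on the ray
$\theta=0$, tends to the standard frame at infinity. This is the Coulomb frame
of \cite{BIKT}.

\subsection{The evolution of the fields}
Let $u$ be a classical solution. In the disc, \eqref{SM} reads
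$Z_t=i(\Delta Z+\Omega\bar Z\,\nabla Z\cdot\nabla Z)$, that is,
\[
 z_t=i\Big(z_{rr}+\Omega\bar zz_r^2+\frac{z_r}r-\frac{m^2u_3}{r^2}z\Big).
\]
Using \eqref{cov} with $j=1$ and $y=z,\,z_r$ we obtain
\begin{equation}\label{space}
 \partial_r(rg)=mu_3f,\qquad rh=i\big(\partial_r(rf)-mu_3g\big).
\end{equation}
Differentiating the definition of $M_j$ gives
\[
 \partial_tM_1-\partial_rM_0=(\Omega^2|z|^2+2\Omega)\,\Im(\bar z_tz_r)=\Im(\bar hf).
\]
By \eqref{space},
$r\,\Im(\bar hf)=-\Re\big(\bar f\,\partial_r(rf)-\bar g\,\partial_r(rg)\big)$.
We arrive at the momentum identity
\begin{equation}\label{mom}
 \partial_tM_1-\partial_rM_0=-\frac1{2r^2}\partial_r(r^2w).
\end{equation}
Integrate it over a time interval and over $(r,R)$. Since
$M_0-\frac12w\in L^\infty_tL^2$, the boundary term at $R$ tends to zero along a
sequence $R\to\infty$. It follows that
\[
 A_0:=M_0-\partial_t\gamma=\frac w2-\int_r^\infty w\,\frac{ds}s .
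\]
Now \eqref{cov} gives $(\partial_t+iA_0)f=\partial_rh$ and
$(\partial_t+iA_0)g=mu_3h/r$. Together with \eqref{space}, this says
\begin{equation}\label{first}
 (\partial_t+iA_0)\psi^\pm=\Big(\partial_r\mp\frac{mu_3}r\Big)h,\qquad
 h=i\Big(\partial_r+\frac{1\pm mu_3}r\Big)\psi^\pm .
\end{equation}
The product of the two operators in brackets is
$H_0-r^{-2}(mu_3\pm1)^2\pm mr^{-1}\partial_ru_3$. Using \eqref{fg} and
$m^2(u_3^2-1)=r^2|g|^2$, we conclude that
\begin{equation}\label{psieq}
 (i\partial_t+H_{m\pm1})\psi^\pm=V^\pm\psi^\pm,
\end{equation}
where
\begin{equation}\label{V}
 V^\pm=\frac w2-\int_r^\infty w\,\frac{ds}s+|g|^2
 \pm\frac{2m(u_3-1)}{r^2}\mp\Re(f\bar g).
\end{equation}

Equivalently,
$\Psi^\pm=e^{i(m\pm1)\theta}\psi^\pm=e^{i\gamma}\Omega(\partial_{x_1}\pm i\partial_{x_2})Z$
solve $(i\partial_t+\Delta)\Psi^\pm=V^\pm\Psi^\pm$ for $x\ne0$. On compact time
intervals $\partial_r\gamma=M_1$ is bounded, so
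$\Psi^\pm\in L^\infty_t(H^1\cap L^\infty)$, and $V^\pm\in L^\infty_tL^2$ by
Lemma \ref{fixed} below. As $C_c^\infty(\R^2\setminus\{0\})$ is dense in
$H^1(\R^2)$, the equation holds across the origin. Hence Duhamel's formula applies
to \eqref{psieq}, with $e^{itH_k}$ the restriction of $e^{it\Delta}$ to functions
$e^{ik\theta}y(r)$.

\subsection{Fixed time estimates}
The functions $\psi^\pm$ and $V^\pm$ make sense for any equivariant map of finite
energy. We write $\vec\psi=(\psi^+,\psi^-)$.

\begin{lema}\label{fixed}
Let $u,\tilde u$ be equivariant maps with energies at most $E$. Then
\begin{gather}
 \|u-\tilde u\|_{\dot H^1}\approx\|\vec\psi-\vec{\tilde\psi}\|_{L^2},\label{bilip}\\
 \|\nabla u\|_{L^p}\approx\|\vec\psi\|_{L^p}\approx\|\psi^+\|_{L^p},
 \qquad 2\le p\le6,\label{plus}\\
 \|V^\pm\|_{L^1}\les1,\qquad \|V^\pm\|_{L^2}\les\|\psi^+\|_{L^4}^2,\label{Vbd}\\
 \|V^\pm\psi^\pm-\tilde V^\pm\tilde\psi^\pm\|_{L^{4/3}}\les
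 \big(\|\psi^+\|_{L^4}+\|\tilde\psi^+\|_{L^4}\big)^2
 \|\vec\psi-\vec{\tilde\psi}\|_{L^4}.\label{Vdif}
\end{gather}
\end{lema}

\begin{proof}
Let $d=\|\Omega-\tilde\Omega\|_{L^\infty}+\|\gamma-\tilde\gamma\|_{L^\infty}$.
The definitions give $d\les\|z-\tilde z\|_{\dHe}$. By \eqref{fg},
\begin{equation}\label{u3}
 m(u_3-1)=\int_0^r\Re(f\bar g)\,s\,ds,\qquad
 m\gamma=-\int_r^\infty\frac{\Im(f\bar g)}{\Omega}\,s\,ds,
\end{equation}
so also $d\les\|\vec\psi-\vec{\tilde\psi}\|_{L^2}$. Since
$(f,g)=e^{i\gamma}\Omega\,(z_r,mz/r)$, these two bounds and \eqref{uz} prove
\eqref{bilip}.

Next, $|\psi^+|=\Omega r^m|\partial_r(r^{-m}z)|$. Integrating from infinity and
using $m\ge1$, we get $|z(r)|/r\le\int_r^\infty|\psi^+|\,ds/s$. Thus
$\|g\|_{L^p}\les\|\psi^+\|_{L^p}$ by \eqref{hardy}, and \eqref{plus} follows.

The $L^1$ bound for $V^\pm$ follows from \eqref{hardy} and
$0\le2m(u_3-1)/r^2\le|g|^2$. Finally, by \eqref{V}, \eqref{u3} and \eqref{hardy},
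$V^\pm$ is a real quadratic form in $\vec\psi$ which is bounded from $L^4$ to
$L^2$. With \eqref{plus}, this gives the remaining two estimates.
\end{proof}

\section{Strichartz estimates}\label{secstr}

In this section we bound $\psi^+$ away from the origin in terms of the energy
alone.

\subsection{The free flow}
We use two cases of the standard Strichartz estimates, see \cite{KT}. The first is
two dimensional: if $(i\partial_t+H_k)y=F$ on a time interval containing $t_0$, then
\begin{equation}\label{str2}
 \|y\|_{L^\infty_tL^2}+\|y\|_{L^4_{t,r}}\les\|y(t_0)\|_{L^2}+\|F\|_{L^{4/3}_{t,r}} .
\end{equation}
The second is one dimensional:
\begin{equation}\label{str1}
 \|e^{it\partial_x^2}y\|_{L^4_tL^\infty_x(\R\times\R)}\les\|y\|_{L^2(\R)} .
\end{equation}
The kernel of $e^{itH_k}$ with respect to $\rho\,d\rho$ is
\[
 K_t(r,\rho)=\frac{e^{i(r^2+\rho^2)/4t}}{4\pi it}
 \int_0^{2\pi}e^{-i\frac{r\rho}{2t}\cos\theta}e^{ik\theta}\,d\theta .
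\]
If $k\ge2$, then $e^{ik\theta}$ is orthogonal to $1$ and $\cos\theta$, and Taylor's
formula yields
\begin{equation}\label{kernel}
 |K_t(r,\rho)|\les\frac1{|t|}\min\Big(1,\frac{r^2\rho^2}{t^2}\Big).
\end{equation}

\subsection{Estimates away from the origin}
We begin with a Strichartz estimate on a half-line that requires no boundary
condition. The norms in this lemma refer to $dx$.

\begin{lema}\label{half}
Let $J$ be a compact interval with $|J|\le R^2$. Suppose that
$\varphi\in C_tL^2\cap L^\infty_tH^1$ solves $i\varphi_t+\varphi_{xx}=F$ on
$J\times(R,\infty)$. Then
\[
 \|\varphi\|_{L^4(J;L^\infty(2R,\infty))}\les
 \|\varphi\|_{L^\infty(J;L^2(R,\infty))}+\|F\|_{L^{4/3}(J;L^1(R,\infty))}.
\]
\end{lema}

\begin{proof}
By scaling and time translation, take $R=1$ and $J=[0,T]$ with $T\le1$. Let $\chi$
be smooth, with $\chi=0$ for $x\le\frac54$ and $\chi=1$ for $x\ge\frac32$. On the
whole line, $v=\chi\varphi$ solves
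\[
 iv_t+v_{xx}=\chi F+B,\qquad B=2(\chi'\varphi)_x-\chi''\varphi .
\]
Let $P_\pm$ be the projections to positive and negative frequencies. The symmetry
$v(t)\to\bar v(T-t)$ exchanges $P_+$ and $P_-$, so it suffices to estimate $P_-v$
for $x\ge2$.

For $t>0$ and $x\ge0$, the convolution kernel of $e^{it\partial_x^2}P_-$ is
\[
 \kappa_t(x)=\frac1{2\pi}\int_0^\infty e^{-ix\xi-it\xi^2}d\xi
 =\frac{e^{-i\pi/4}}{2\pi}\int_0^\infty
 \exp\big(-e^{i\pi/4}x\xi-t\xi^2\big)\,d\xi ,
\]
by a rotation of the contour through the angle $-\pi/4$. Hence
$|\kappa_t|+|\partial_x\kappa_t|\les1$ for $x\ge\frac12$, and
$|\kappa_t|\les t^{-1/2}$ for $x\ge0$. The last bound extends to $x<0$, since
$\kappa_t(x)+\kappa_t(-x)$ is the kernel of $e^{it\partial_x^2}$.

Now $\chi'$ is supported in $[1,\frac32]$, at distance at least $\frac12$ from any
$x\ge2$. For such $x$, Duhamel's formula from time $0$ therefore gives
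\[
 |P_-v(t,x)|\les|e^{it\partial_x^2}P_-v(0)(x)|
 +\int_0^t\frac{\|F(s)\|_{L^1(1,\infty)}}{(t-s)^{1/2}}\,ds
 +\int_0^t\|\varphi(s)\|_{L^1(1,3/2)}\,ds .
\]
We estimate the first term by \eqref{str1}, the second by the
Hardy--Littlewood--Sobolev inequality in time, and the third by the
Cauchy--Schwarz inequality.
\end{proof}

From here until the end of Section \ref{secmom}, $u$ is a classical solution on a
compact interval $I_0=[t_-,t_+]$, and all time intervals are closed subintervals of
$I_0$. We abbreviate
\[
 \psi=\psi^+,\qquad V=V^+,\qquad H=H_{m+1},
\]
and we write $L^4(J)$ for the space-time norm over $J$.

\begin{prop}\label{ext}
For every interval $J$ and every $R>0$,
\begin{equation}\label{Y}
 Y(J,R):=\|r^{1/2}\psi\|_{L^4(J;L^\infty(R,\infty))}
 \les\Big(1+\frac{|J|}{R^2}\Big)^{1/4}.
\end{equation}
Moreover, if $|J|\le\sigma$, then
\begin{equation}\label{L1}
 \int_J\int_0^\infty\min\Big(1,\frac{r^2}\sigma\Big)|V\psi|\,r\,dr\,dt
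 \les\sigma^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
The function $\varphi=r^{1/2}\psi$ satisfies $\|\varphi(t)\|_{L^2(dr)}\les1$ and
\[
 i\varphi_t+\varphi_{rr}=W\varphi,\qquad W=V+\frac{(m+1)^2-\frac14}{r^2}.
\]
By \eqref{Vbd} we have $\int_R^\infty|W|\,dr\les R^{-1}$. For
$0<\epsilon\le\frac14$, let $X$ be the supremum of $Y(J,R)$ over all pairs with
$|J|\le\epsilon R^2$. It is finite, because
$|\varphi|^2\le2\|\psi\|_{L^2}\|\partial_r\psi\|_{L^2}$ is bounded on $I_0$. For
such a pair, Lemma \ref{half} on $(R/2,\infty)$ and H\"older's inequality in time
give
\[
 Y(J,R)\les1+R^{-1}|J|^{1/2}\,Y(J,R/2)\les1+\epsilon^{1/2}X .
\]
In the last step we cut $J$ into four equal parts. For a suitable $\epsilon\ges1$
we conclude that $X\les1$, and \eqref{Y} follows by subdividing $J$.

If $|J|\le\sigma$ and $R^2\le\sigma$, then \eqref{Vbd} and \eqref{Y} give
\[
 \int_J\int_R^\infty|V\psi|\,r\,dr\,dt\les R^{-1/2}|J|^{3/4}\,Y(J,R)
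 \les\frac\sigma R .
\]
Multiplying by $2R/\sigma$ and integrating in $R$ from $0$ to $\sigma^{1/2}$, we
obtain \eqref{L1}.
\end{proof}

\section{Concentration of energy}\label{secconc}

The goal of this section is a lower bound for the averaged local energy
\[
 \calE(I,R)=\frac1{|I|}\int_I\int_0^R\en\,r\,dr\,dt .
\]
First we show that the nonlinearity at distant times cannot cause concentration at
small scales.

\begin{lema}\label{far}
If $\operatorname{dist}(t,I)\ge\tau>0$ and $r\le\tau^{1/2}$, then
\[
 \Big|\int_I\big[e^{i(t-s)H}(V\psi)(s)\big](r)\,ds\Big|\les\tau^{-1/2}.
\]
\end{lema}

\begin{proof}
Let $\sigma=2^n\tau$ with $n\ge0$, and consider the part of $I$ where
$\sigma\le|t-s|\le2\sigma$. It is an interval of length at most $\sigma$. Since
$m+1\ge2$ and $r^2\le\sigma$, \eqref{kernel} gives
$|K_{t-s}(r,\rho)|\les\sigma^{-1}\min(1,\rho^2/\sigma)$ there. By \eqref{L1} this
part contributes $O(\sigma^{-1/2})$. It remains to sum over $n$.
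\end{proof}

Following \cite{Tao}, we compare $\psi$ with the two free waves
$y_\pm(t)=e^{i(t-t_\pm)H}\psi(t_\pm)$. Given $\eta>0$, we call an interval $J$
\emph{unexceptional} if
\[
 \|\psi\|_{L^4(J)}^4=2\eta^4,\qquad \|y_+\|_{L^4(J)}\le\eta^2,\qquad
 \|y_-\|_{L^4(J)}\le\eta^2 .
\]

\begin{prop}\label{conc}
There are constants $\eta\approx1$ and $\Lambda\approx1$, depending only on $m$ and
$E$, with the following property. If an interval $I$ is a union of consecutive
unexceptional intervals, then
\[
 \calE(I,\Lambda|I|^{1/2})\ges1 .
\]
\end{prop}

\begin{proof}
We have $|I|\,\calE(I,\Lambda|I|^{1/2})\ge\sum_J|J|\,\calE(J,\Lambda|J|^{1/2})$,
where $J$ runs over the pieces of $I$. So it suffices to treat a single
unexceptional interval $J=[t_0,t_2]$. Split it into $J'=[t_0,t_1]$ and
$J''=[t_1,t_2]$, with $\|\psi\|_{L^4(J')}=\|\psi\|_{L^4(J'')}=\eta$. We assume that
$\tau:=|J'|\ge|J''|$. The other case is the same with time reversed and $y_+$ in
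place of $y_-$.

For $t\in J''$ put
\[
 v(t)=-i\int_{t_-}^{t_0}e^{i(t-s)H}(V\psi)(s)\,ds .
\]
Then $\psi-v$ is the sum of $y_-$ and the Duhamel integral over $[t_0,t]$. By
\eqref{str2} and \eqref{Vbd},
\[
 \|\psi-v\|_{L^4(J'')}\le\eta^2+O(\eta^3)\le\eta/4
\]
for a suitable $\eta$, which we now fix. We estimate $\|\psi\|_{L^4(J'')}$ in
terms of
\[
 A=\int_J\int_0^\infty\frac{|\psi|^2}{\tau+r^2}\,r\,dr\,dt .
\]

At each point either $|\psi|\le2|v|$ or $|\psi|\le2|\psi-v|$, so
$|\psi|^4\le4|v|^2|\psi|^2+16|\psi-v|^4$. For $r\le\tau^{1/2}$, Lemma \ref{far}
gives $|v|^2\les\tau^{-1}$. Therefore
\[
 \int_{J''}\int_0^{\sqrt\tau}|\psi|^4\,r\,dr\,dt\le O(A)+\frac{\eta^4}{16}.
\]
In the remaining region we use \eqref{Y}, recalling that $|J''|\le\tau$:
\[
 \int_{J''}\int_{\sqrt\tau}^\infty|\psi|^4\,r\,dr\,dt
 \le\int_{J''}\|r^{1/2}\psi\|_{L^\infty(\sqrt\tau,\infty)}^2\,\|\psi\|_{L^2}\,
 \|\psi/r\|_{L^2(\sqrt\tau,\infty)}\,dt\les A^{1/2}.
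\]
The two left-hand sides add up to $\eta^4$, so $A\ges1$. On the other hand
$|\psi|^2\le2\en$ and $|J|\le2\tau$, which gives
\[
 A\le4\,\calE(J,\Lambda|J|^{1/2})+O(\Lambda^{-2}).
\]
A sufficiently large $\Lambda$ completes the proof.
\end{proof}

\section{Localized momentum and the a priori bound}\label{secmom}

Here we prove an upper bound for $\calE$ and play it against
Proposition \ref{conc}.

\subsection{A virial estimate}
By \eqref{space} we have
$rh\bar g=i\big(r^{-1}\partial_r(r^2f\bar g)-mu_3\en\big)$. We insert \eqref{fg}
on both sides and separate real and imaginary parts:
\begin{equation}\label{mass}
 \partial_tu_3=-\frac1r\partial_r(r\Omega M_1),\qquad
 \Omega M_0=\Delta u_3-u_3\en .
\end{equation}
The second identity can be written as
\[
 M_0=\Delta\log\Omega-G,\qquad
 G=\frac{u_3}\Omega\,\en-\frac{(\partial_ru_3)^2}{\Omega^2}.
\]
By \eqref{fg}, both $|\partial_ru_3|$ and $|\Omega M_1|$ are at most $|q||f|$,
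which in turn is at most $r\en$. Since $|q|^2=(u_3-1)\Omega$, it follows that
\begin{equation}\label{G}
 \en/\Omega\le G\le\en .
\end{equation}

\begin{prop}\label{vir}
For every interval $I$, every $t_*\in I$, every $R_0>0$ and every integer $N\ge1$,
\[
 \calE(I,R_0)\les\frac{2^NR_0}{|I|}\,\|q(t_*)\|_{L^2(0,2^NR_0)}+N^{-1/2}.
\]
\end{prop}

\begin{proof}
The function $\calE(I,\cdot)$ is nondecreasing and bounded by $E/\pi$. Hence there
is $R=2^nR_0$, with $0\le n<N$, for which $a(t)=\int_R^{2R}\en\,r\,dr$ satisfies
\begin{equation}\label{pig}
 \int_Ia(t)\,dt\les|I|/N .
\end{equation}
Let $0\le\chi\le1$ be a smooth cutoff at scale $R$, equal to $1$ on $[0,R]$ and to
$0$ on $[2R,\infty)$. Define
\[
 Q(t)=\int_0^\infty r^2\chi M_1\,dr,\qquad
 \mu(t)=\Big(\int_0^\infty\chi^2(u_3-1)\,r\,dr\Big)^{1/2}
 \approx\|\chi q(t)\|_{L^2}.
\]
Multiply \eqref{mom} by $r^2\chi$ and integrate by parts. With $b=2\chi+r\chi'$
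we get
\[
 Q'=\int_0^\infty\Big(bG+b'\,\partial_r\log\Omega+\frac12r\chi'w\Big)r\,dr .
\]
The bracket equals $2G$ for $r\le R$, is $O(\en)$ for $R\le r\le2R$, and vanishes
for $r\ge2R$. Also $|Q|\les R\|\chi q\|_{L^2}\|f\|_{L^2}\les R\mu$. Integrating
over $I$ and using \eqref{G} and \eqref{pig}, we obtain
\begin{equation}\label{vir1}
 \calE(I,R_0)\le\calE(I,R)\les\frac R{|I|}\sup_I\mu+\frac1N .
\end{equation}
By the first identity in \eqref{mass},
\[
 |(\mu^2)'|=\Big|\int_0^\infty2\chi\chi'\,\Omega M_1\,r\,dr\Big|
 \les R^{-1}\mu\,a^{1/2}.
\]
With \eqref{pig} and the Cauchy--Schwarz inequality, this gives
$\sup_I\mu\le\mu(t_*)+O(R^{-1}|I|N^{-1/2})$. Substituting into \eqref{vir1}
finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{AP}}
Let $\eta$ and $\Lambda$ be as in Proposition \ref{conc}, and let $I$ be a union of
consecutive unexceptional intervals. Apply Proposition \ref{vir} with
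$R_0=\Lambda|I|^{1/2}$. For a suitable $N\les1$, independent of $I$, the term
$N^{-1/2}$ is absorbed by the lower bound of Proposition \ref{conc}. With
$L=2^N\Lambda$ we are left with
\begin{equation}\label{key}
 1\les\frac{L^2}{|I|}\int_0^{L|I|^{1/2}}|q(t_*)|^2\,r\,dr
 \qquad\text{for every }t_*\in I .
\end{equation}

Suppose that there are $2^n$ consecutive unexceptional intervals, with $n\ge1$.
Divide them into the first $2^{n-1}$ and the last $2^{n-1}$, and let $I_1$ be the
shorter of the two unions. Repeating this inside $I_1$, and so on, we obtain
intervals $I_1\supset\dots\supset I_n$ with $|I_{j+1}|\le\frac12|I_j|$, all of
which satisfy \eqref{key}. Choose $t_*\in I_n$. For each $r$, the sum of
$|I_j|^{-1}$ over those $j$ with $r\le L|I_j|^{1/2}$ is at most $2L^2/r^2$. Summing
\eqref{key} over $j$ and using \eqref{bdd}, we find
\begin{equation}\label{count}
 n\les L^4\,\|q(t_*)/r\|_{L^2}^2\les L^4 .
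\end{equation}

Now cut $I_0$ into consecutive intervals $J$ with $\|\psi\|^4_{L^4(J)}=2\eta^4$,
and at most one more on which the norm is smaller. By \eqref{str2} we have
$\|y_\pm\|_{L^4(I_0)}\les1$, so all but $O(1)$ of these intervals are
unexceptional. The unexceptional ones thus form $O(1)$ runs, and by \eqref{count}
each run has at most $2^{O(L^4)}$ members. Hence
$\|\psi\|_{L^4(I_0)}^4\les2^{O(L^4)}$. Since $L\le\exp(C(1+E)^C)$, the theorem
follows from \eqref{plus}. \qed

\section{Proof of Theorem \ref{MT}}

\emph{Lipschitz dependence.}
Let $u,\tilde u$ be classical solutions on a compact interval containing $0$. By
Theorem \ref{AP} we can cut the interval into $C(m,E)$ pieces on which $\psi^+$ and
$\tilde\psi^+$ are small in $L^4$. If they are small enough, then \eqref{str2} and
\eqref{Vdif} give, on each piece $J$ and for each $t_0\in J$,
\[
 \|\vec\psi-\vec{\tilde\psi}\|_{L^\infty(J;L^2)}
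 +\|\vec\psi-\vec{\tilde\psi}\|_{L^4(J)}
 \les\|(\vec\psi-\vec{\tilde\psi})(t_0)\|_{L^2}.
\]
Iterating and using \eqref{bilip}, we obtain \eqref{lip} on the given interval,
with a constant independent of the interval.

\emph{Global regularity.}
By time reversal it is enough to consider $t\ge0$. Let $u$ be the maximal classical
solution, defined on $[0,T_+)$. Fix $0<T<T_+$ and set
$\beta=1+\|u_t\|_{L^\infty([0,T];\dot H^1)}<\infty$. We apply \eqref{lip} to $u$
and its time translate by $\sigma\in(0,T)$:
\[
 \|u(t+\sigma)-u(t)\|_{\dot H^1}\le C(m,E)\,\|u(\sigma)-u(0)\|_{\dot H^1}
 \le C(m,E)\,\beta\sigma,\qquad 0\le t<T_+-\sigma .
\]
So $\|\nabla u_t\|_{L^2}\le C_*$ for almost every $t\in[0,T_+)$, where $C_*$
denotes constants depending only on $m$, $E$ and $\beta$.

The rest is an elliptic estimate at such a time. Since
$u_t=\operatorname{div}(u\times\nabla u)$, an integration by parts gives
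\[
 \|h\|_{L^2}^2\les\|u_t\|_{L^2}^2\les\|\nabla u_t\|_{L^2}\|\nabla u\|_{L^2}\le C_* .
\]
The second equation in \eqref{first} reads
$\partial_r(r\psi^+)=-irh-mu_3\psi^+$, so $\partial_r|r\psi^+|\le r|h|$.
Integrating from $r=0$, we get $\|\psi^+\|_{L^\infty}\le\|h\|_{L^2}$. By
\eqref{plus}, $\|\nabla u\|_{L^4}+\|\nabla u\|_{L^6}\le C_*$. Next, \eqref{SM} can
be written as $\Delta u=-u\times u_t+|\nabla u|_{\H}^2\,u$. We differentiate this
and use $|u_t|\les|\nabla^2u|$ and the Gagliardo--Nirenberg inequality
$\|\nabla^2u\|_{L^4}\les\|\nabla u\|_{L^2}^{1/4}\|\nabla^3u\|_{L^2}^{3/4}$:
\[
 \|\nabla^3u\|_{L^2}\les\|\nabla u_t\|_{L^2}
 +\|\nabla u\|_{L^4}\|\nabla^2u\|_{L^4}+\|\nabla u\|_{L^6}^3
 \le C_*\big(1+\|\nabla^3u\|_{L^2}^{3/4}\big).
\]
Hence $u\in L^\infty([0,T_+);\dot H^1\cap\dot H^3)$ and
$u_t\in L^\infty([0,T_+);H^1)$. If $T_+$ were finite, $u(t)-u_0$ would converge in
$H^1$ as $t\to T_+$. The limiting map would lie in $\dot H^1\cap\dot H^3$, and
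Theorem \ref{local} would extend the solution. So $T_+=\infty$. Uniqueness is part
of Theorem \ref{local}.

\emph{Scattering.}
Theorem \ref{AP}, \eqref{plus} and \eqref{Vbd} show that $V^\pm\psi^\pm$ belongs to
$L^{4/3}_{t,r}$ globally in time. By \eqref{str2}, the $L^2$ distance between the
values of $e^{-itH_{m\pm1}}\psi^\pm(t)$ at two times is controlled by the
$L^{4/3}_{t,r}$ norm of $V^\pm\psi^\pm$ between those times. So the limits as
$t\to+\infty$ and $t\to-\infty$ exist. This proves part i).

\emph{Finite energy data.}
Let $u_0\in\dot H^1$ be equivariant. Approximate its profile $z$ in $\dHe$, hence
also uniformly, by functions in $C_c^\infty(0,\infty)$. By \eqref{bdd} and
\eqref{uz} this yields equivariant data in $\dot H^1\cap\dot H^3$ which converge to
$u_0$ in $\dot H^1$. For any such sequence of data, \eqref{lip} shows that the
solutions $u^n$ converge in $L^\infty(\R;\dot H^1)$, and by \eqref{uz} they also
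converge uniformly. The limit $u$ does not depend on the sequence. It is continuous
in time with values in $\dot H^1$, it solves
$u_t=\operatorname{div}(u\times\nabla u)$ in the sense of distributions, and
\eqref{lip} passes to the limit. Finally, by \eqref{bilip}, the function
$e^{-itH_{m\pm1}}\psi^\pm(t)$ is the limit in $L^2$, uniformly in $t$, of the
corresponding functions for $u^n$. These have limits as $t\to+\infty$ and
$t\to-\infty$, so it does too. This proves part ii). \qed

\begin{thebibliography}{99}

\bibitem{BIKT0} I. Bejenaru, A. Ionescu, C. Kenig and D. Tataru, \emph{Global
Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev
spaces}, Ann. of Math. 173 (2011), 1443--1506.

\bibitem{BIKT1} I. Bejenaru, A. Ionescu, C. Kenig and D. Tataru, \emph{Equivariant
Schr\"odinger maps in two spatial dimensions}, Duke Math. J. 162 (2013),
1967--2025.

\bibitem{BIKT} I. Bejenaru, A. Ionescu, C. Kenig and D. Tataru, \emph{Equivariant
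Schr\"odinger maps in two spatial dimensions: the $\H^2$ target}, Kyoto J. Math. 56
(2016), 283--323. Theorem numbers refer to arXiv:1212.2566.

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical
nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12
(1999), 145--171.

\bibitem{CSU} N.-H. Chang, J. Shatah and K. Uhlenbeck, \emph{Schr\"odinger maps},
Comm. Pure Appl. Math. 53 (2000), 590--602.

\bibitem{CH} P.-H. Chung and D. Han, \emph{Nonscattering relative solitary waves
below $4\pi$ for two-dimensional Schr\"odinger maps}, arXiv:2612.05966.

\bibitem{Gr} M. Grillakis, \emph{On nonlinear Schr\"odinger equations}, Comm.
Partial Differential Equations 25 (2000), 1827--1844.

\bibitem{GS} M. Grillakis and V. Stefanopoulos, \emph{Lagrangian formulation,
energy estimates, and the Schr\"odinger map problem}, Comm. Partial Differential
Equations 27 (2002), 1845--1877.

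\bibitem{GK} S. Gustafson and E. Koo, \emph{Global well-posedness for 2D radial
Schr\"odinger maps into the sphere}, arXiv:1105.5659.

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. 120 (1998), 955--980.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and
blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the
radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{KTV} R. Killip, T. Tao and M. Visan, \emph{The cubic nonlinear
Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. 11
(2009), 1203--1258.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{The mass-critical nonlinear
Schr\"odinger equation with radial data in dimensions three and higher}, Anal. PDE
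1 (2008), 229--266.

\bibitem{Mc} H. McGahagan, \emph{An approximation scheme for Schr\"odinger maps},
Comm. Partial Differential Equations 32 (2007), 375--400.

\bibitem{MRR} F. Merle, P. Rapha\"el and I. Rodnianski, \emph{Blowup dynamics for
smooth data equivariant solutions to the critical Schr\"odinger map problem},
Invent. Math. 193 (2013), 249--365.

\bibitem{NSU} A. Nahmod, A. Stefanov and K. Uhlenbeck, \emph{On Schr\"odinger
maps}, Comm. Pure Appl. Math. 56 (2003), 114--151.

\bibitem{SSB} P.-L. Sulem, C. Sulem and C. Bardos, \emph{On the continuous limit
for a system of classical spins}, Comm. Math. Phys. 107 (1986), 431--454.

\bibitem{Tao} T. Tao, \emph{Global well-posedness and scattering for the
higher-dimensional energy-critical non-linear Schr\"odinger equation for radial
data}, New York J. Math. 11 (2005), 57--80.

\bibitem{Wei} X. Wei, \emph{Non-scattering Schr\"odinger maps below the
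harmonic-map energy}, arXiv:2612.00980.

\end{thebibliography}

\end{document}
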